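\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Stab}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Prof}{Prof}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\round}{round}

\title{Invariance principle on high-dimensional expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Non-linear invariance principles are known for product spaces and, by work of Filmus, Kindler, Mossel and Wimmer and its successors, for the slice and the multi-slice. We prove one for high-dimensional expanders, the sparse analogs of the slice.

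Let $X$ be a two-sided $\gamma$-link expander whose top faces have $k$ vertices, where $k$ is large and $\gamma k$ is small. We show that \emph{every} function from the top faces of $X$ to a fixed finite set has a twin on a slice of bounded size. The twin has nearly the same distribution as the function, jointly with its conditional expectations on sub-faces of linear size. Real functions of degree $d$ have twins of degree $d$. Nothing is assumed about influences, and $X$ may have bounded degree. Consequently, every continuous inequality between these statistics which holds on product spaces holds on $X$, up to a small additive error. As examples we derive \emph{Majority is Stablest} and Bourgain's tail theorem on high-dimensional expanders. Neither hypothesis on $X$ can be dropped.

The proof extends the statistics of a random face to a virtual face with many more than $k$ vertices. The extension is the joint spectral measure of a family of multiplication operators on a Fock-type space.
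\end{abstract}

\section{Introduction}

The invariance principle of Mossel, O'Donnell and Oleszkiewicz~\cite{MOO} lets one solve a problem about functions on one product space by moving it to another. Filmus, Kindler, Mossel and Wimmer~\cite{FKMW} showed that independence is not essential. They proved an invariance principle for the \emph{slice} $\binom{[n]}{k}$, used it to transfer Majority is Stablest and Bourgain's tail theorem, and asked for extensions to other non-product domains. Filmus and Mossel~\cite{FM} removed the assumption of low influences from the comparison between the slice and the cube. Braverman, Khot, Lifshitz and Minzer~\cite{BKLM} treated multi-slices.

All of these domains are dense and highly symmetric. For derandomization and for the construction of PCPs, one would like to replace the slice by a family of only $O(n)$ subsets of $[n]$ of size $k$. The standard replacement is a \emph{high-dimensional expander}, a simplicial complex in which the graph of every link has all its non-trivial eigenvalues in $[-\gamma,\gamma]$. Such complexes exist, with bounded degree, for all $k$ and all $\gamma>0$~\cite{LSV,DK}.

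Analysis of Boolean functions on these complexes was initiated by Dikstein, Dinur, Filmus and Harsha~\cite{DDFH}, who proved an FKN theorem. Hypercontractive inequalities for global functions were proved by Bafna, Hopkins, Kaufman and Lovett~\cite{BHKL} and by Gur, Lifshitz and Liu~\cite{GLL}; see Hopkins~\cite{Hopkins} for recent progress on KKL theorems. Each of these results required its own proof. To our knowledge, no invariance principle was available.

The known proofs of invariance do not apply here. They either evaluate one polynomial on both spaces~\cite{MOO,FKMW,FM}, or couple the two spaces so that few coordinates differ~\cite{BKLM}. In a complex of bounded degree, independent vertices almost never span an edge, so neither method can get started. Moreover, expanders can carry functions which have no counterpart on any sparse slice. In Section~\ref{sec:necessity} we give an example with $k=3$ and arbitrarily small $\gamma$, for which such a counterpart would contradict Ramsey's theorem.

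We show that such examples disappear when $k$ is large. Here is a special case of our main result. A function on the top faces has \emph{degree $d$} if it is of the form $f(\sigma)=\sum_{T\subseteq\sigma,\,|T|\le d}c(T)$.

\begin{theorem}\label{thm:intro}
For all $\epsilon>0$ and $d$ there exist $\eta>0$ and integers $m,n$ with $m^2\le\epsilon n$ such that the following holds. Let $X$ be a two-sided $\gamma$-link expander with top faces of size $k\ge1/\eta$, where $\gamma k\le\eta$. For every function $f$ of degree $d$ on $X$ with $\EE[f^2]\le1$, there is a function $g$ of degree $d$ on $\binom{[n]}{m}$ such that
\[ |\EE[\psi(f)]-\EE[\psi(g)]|\le\epsilon \quad\text{for every $1$-Lipschitz } \psi\colon\RR\to\RR. \]
\end{theorem}

The full result says considerably more, since it also matches the conditional expectations of $f$ and $g$, and with them the behavior of both functions under noise. In that form it applies to arbitrary functions with values in a fixed finite set, with no restriction on degree or influences. The condition $m^2\le\epsilon n$ makes the slice statistically close to a product space.

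The theorem can be compared with finite de Finetti theorems~\cite{DF}. These provide a product model, or a mixture of such models, for a sample which is a vanishing fraction of an exchangeable sequence. We need a model for the entire face, and there is no larger face to sample from. The main step of the proof manufactures one.

Our errors are additive, and the proof gives no explicit bound on $\eta$. In particular, our results do not subsume the small-set estimates of~\cite{BHKL,GLL}.

\paragraph*{Paper organization}
Section~\ref{sec:overview} states the results and sketches the argument. Section~\ref{sec:prel} collects the facts about expanders that we use. Section~\ref{sec:extension} constructs the virtual face, and Section~\ref{sec:invariance} deduces the invariance principle. Sections~\ref{sec:majority} and~\ref{sec:bourgain} contain the applications. Section~\ref{sec:necessity} shows that both hypotheses are needed, and Section~\ref{sec:open} lists open problems.

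\section{Overview}\label{sec:overview}

\subsection{Basic definitions}

\paragraph*{Expanders}
A \emph{complex of rank $k$} is a probability distribution on the $k$-element subsets of a finite set. Its support $X(k)$ is the set of \emph{top faces}. Let $x=(x_1,\ldots,x_k)$ be a random top face listed in uniformly random order. For $A\subseteq[k]$ we write $E_A$ for conditional expectation given $x_A$. Functions on $X(k)$ are identified with symmetric functions of $x$.

The complex is a \emph{$\gamma$-expander} (a two-sided $\gamma$-link expander) if for every $0\le j\le k-2$, conditioned on any value of $x_{[j]}$, all functions $g,h$ satisfy
\[ |\Cov(g(x_{j+1}),h(x_{j+2}))|\le\gamma\sqrt{\VV[g(x_{j+1})]\,\VV[h(x_{j+2})]}. \]
This is the same as the eigenvalue condition above. We call the complex \emph{$\eta$-good} if $k\ge1/\eta$ and it is a $\gamma$-expander with $\gamma k\le\eta$. The slice $\binom{[n]}{k}$ is a $\gamma$-expander with $\gamma=1/(n-k+1)$.

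\paragraph*{Profiles}
Given $\ell\le k$, split $[k]$ into intervals $A_1,\ldots,A_\ell$ whose sizes differ by at most one, and let $A_I=\bigcup_{i\in I}A_i$. For $f\colon X(k)\to\RR^q$ put $f_I=E_{A_I}f$. The \emph{$\ell$-profile} $\Prof_\ell(f)$ is the law of the random vector $(f_I)_{I\subseteq[\ell]}$. Its extreme entries are $f_\emptyset=\EE[f]$ and $f_{[\ell]}=f$. We identify $[q]$ with the standard basis $e_1,\ldots,e_q$ of $\RR^q$, so that if $f$ takes values in $[q]$ then $f_I$ is its conditional distribution.

For a function $h$ on a product space $\Omega^\ell$, we define $h_I=\EE[h\mid\omega_I]$ and $\Prof_\ell(h)$ in the same way. Laws on Euclidean space are compared in Wasserstein distance:
\[ \dist(\pi,\pi')=\sup\Bigl\{\int\psi\,d\pi-\int\psi\,d\pi' : \psi\text{ is $1$-Lipschitz}\Bigr\}. \]
An \emph{$(\epsilon,\ell)$-twin} of $f$ is a function $g$ on a slice $\binom{[n]}{m}$, with $\ell\mid m$ and $m^2\le\epsilon n$, such that $\dist(\Prof_\ell(f),\Prof_\ell(g))\le\epsilon$.

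\paragraph*{Noise stability}
Let $A\subseteq[k]$ contain each index independently with probability $\rho$. We set $\Stab_\rho[f]=\EE_A\|E_Af\|^2$. This equals $\EE[f(\sigma)f(\sigma')]$, where $\sigma'$ is obtained by keeping each vertex of $\sigma$ with probability $\rho$ and completing the result to a random top face.

\paragraph*{Influences}
This notion is only needed for the applications. A function $f\colon X(k)\to\{0,1\}$ is \emph{$\tau$-smooth} if, when a random face is revealed one vertex at a time, a single vertex is unlikely to have a large effect before the very end:
\[ \Pr\Bigl[\max_{1\le j\le(1-\tau)k}|E_{[j]}f-E_{[j-1]}f|>\tau\Bigr]\le\tau. \]

\subsection{Invariance principle}

\begin{theorem}\label{thm:main}
For all $\epsilon>0$ and $\ell,q\ge1$ there exist $\eta>0$ and $m,n$ such that on every $\eta$-good complex, every function $f\colon X(k)\to[q]$ has an $(\epsilon,\ell)$-twin $g\colon\binom{[n]}{m}\to[q]$.
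\end{theorem}

\begin{theorem}\label{thm:degree}
For all $\epsilon>0$ and $\ell,d\ge1$ there exist $\eta>0$ and $m,n$ such that on every $\eta$-good complex, every function $f\colon X(k)\to\RR$ of degree $d$ with $\|f\|\le1$ has an $(\epsilon,\ell)$-twin $g\colon\binom{[n]}{m}\to\RR$ of degree $d$.
\end{theorem}

Theorem~\ref{thm:intro} follows from the case $\ell=1$ of Theorem~\ref{thm:degree}.

\begin{proof}[Proof sketch]
Cut a random face into $m$ blocks. The part of $f$ which survives noise is close to a sum $\sum_S\hat f_S$, where $S$ ranges over sets of at most $D\ll m$ blocks and $\hat f_S$ depends only on these blocks. We extend the array $(\hat f_S)$ from $m$ blocks to $n\gg m$ blocks, so that any $m$ blocks have the original law and disjoint sets of $m$ blocks are independent. One sample $(Y_S)$ of the extended array defines the function $W\mapsto\sum_{S\subseteq W}Y_S$ on $\binom{[n]}{m}$, from which we obtain the twin.

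We do not have a probability space for $n$ blocks, but we know what its $L^2$ space should be. On an expander, conditional expectations almost commute, so there is an approximate Efron--Stein decomposition. We cut the blocks into small pieces and take the formal direct sum of the Efron--Stein spaces of all sets of pieces which fit inside half a face. Each $\hat f_S$ acts on this space by multiplication followed by truncation. Since $f$ is symmetric, each piece has a small influence on $\hat f_S$, and this makes the truncation negligible. The operators therefore commute in the limit, and their joint spectral measure is the extension.
\end{proof}

\begin{corollary}\label{cor:product}
For all $\epsilon,\ell,q$ there exists $\eta>0$ such that for every $f\colon X(k)\to[q]$ on an $\eta$-good complex there are a finite probability space $\Omega$ and a symmetric function $h\colon\Omega^\ell\to[q]$ with $\dist(\Prof_\ell(f),\Prof_\ell(h))\le\epsilon$.
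\end{corollary}

The laws on the bounded set in which these profiles live form a compact space. Hence if $\Phi$ is a continuous functional on that space and $\Phi(\Prof_\ell(h))\ge0$ for all functions on product spaces, then $\Phi(\Prof_\ell(f))\ge-o(1)$ as $\eta\to0$, uniformly over all functions on all $\eta$-good complexes.

\subsection{Applications}

Let $\Gamma_\rho(\mu)$ be the noise stability at correlation $\rho$ of a Gaussian halfspace of measure $\mu$.

\begin{theorem}[Majority is Stablest]\label{thm:majority}
For all $\rho\in(0,1)$ and $\epsilon>0$ there exist $\tau,\eta>0$ such that every $\tau$-smooth function $f\colon X(k)\to\{0,1\}$ on an $\eta$-good complex satisfies $\Stab_\rho[f]\le\Gamma_\rho(\EE[f])+\epsilon$.
\end{theorem}

\begin{theorem}[Bourgain's theorem]\label{thm:bourgain}
There is an absolute constant $c>0$ with the following property. For all $d\ge1$ and $v>0$ there exist $\tau,\eta>0$ such that if $f\colon X(k)\to\{0,1\}$ is a $\tau$-smooth function on an $\eta$-good complex and $\VV[f]\ge v$, then $\|f-p\|^2\ge c\,\VV[f]/\sqrt d$ for every function $p$ of degree $d$.
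\end{theorem}

Some hypothesis like smoothness is needed even on a sparse slice. The indicator of missing a fixed vertex set of measure $(\ln2)/k$ has mean close to $1/2$ and stability close to $2^{\rho-2}$, which exceeds $\Gamma_\rho(1/2)$ at $\rho=1/2$.

\section{Preliminaries}\label{sec:prel}

We write $\|\cdot\|$ for the $L^2$ norm and for the operator norm, and $|\cdot|$ for the Euclidean norm. In this section $X$ is a $\gamma$-expander of rank $k$. The three lemmas below are of a standard kind; compare the colored walks of Dikstein and Dinur~\cite{DD} and the approximate Efron--Stein decomposition of~\cite{GLL}. We include proofs because the dependence on $k$ matters.

\begin{lemma}\label{lem:commute}
For all $A,B\subseteq[k]$ we have $\|E_AE_B-E_{A\cap B}\|\le\gamma k$.
\end{lemma}
\begin{proof}
For disjoint $A',B'$, let $\kappa(A',B')$ be the least constant such that
\[ \VV\bigl[\EE[g(x_{A'})\mid x_{B'}]\bigr]\le\kappa(A',B')\,\VV[g(x_{A'})] \]
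for all $g$, under every conditioning on some of the remaining coordinates. An operator and its adjoint have the same norm, so $\kappa$ is symmetric. Reveal the coordinates of $B'$ one at a time. The martingale increment at $j\in B'$ has second moment at most $\kappa(A',\{j\})\VV[g]$, and so $\kappa(A',B')\le\sum_{j\in B'}\kappa(A',\{j\})$. Applying this in both arguments gives $\kappa(A',B')\le\gamma^2|A'||B'|$. Now condition on $x_{A\cap B}$, and apply this with $A'=B\setminus A$ and $B'=A\setminus B$ to a function of $x_B$.
\end{proof}

\begin{lemma}\label{lem:increment}
For every $f\colon X(k)\to\RR$ and $0\le j<k$,
\[ E_{[j]}\bigl[(E_{[j+1]}f-E_{[j]}f)^2\bigr]\le\Bigl(\frac1{k-j}+\gamma\Bigr)E_{[j]}[f^2]. \]
\end{lemma}
\begin{proof}
Condition on $x_{[j]}$, write the increment as $h(x_{j+1})$, and let $r=k-j$. By symmetry, $\EE[fh(x_i)]=\EE[h^2]$ for all $i>j$. Since $h$ has mean zero,
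\[ (r\,\EE[h^2])^2\le\EE[f^2]\;\EE\Bigl[\Bigl(\sum_{i>j}h(x_i)\Bigr)^2\Bigr]\le\EE[f^2]\;r(1+\gamma r)\,\EE[h^2].\qedhere \]
\end{proof}

The next proof uses the hierarchically orthogonal decomposition of Stone~\cite{Stone}.

\begin{lemma}\label{lem:es}
Partition $[k]$ into sets $C_1,\ldots,C_r$. For $S\subseteq[r]$ let $C_S=\bigcup_{i\in S}C_i$ and $\hat f_S=\sum_{T\subseteq S}(-1)^{|S\setminus T|}E_{C_T}f$, so that $E_{C_S}f=\sum_{T\subseteq S}\hat f_T$. Suppose that $\|f\|\le1$. Then $|\langle\hat f_S,\hat f_T\rangle|=O_r(\gamma k)$ for $S\ne T$. If $f$ has degree $d$, then $\|\hat f_S\|=O_r(\gamma k)$ for $|S|>d$.
\end{lemma}
\begin{proof}
We may assume that $\gamma k\le2^{-r-1}$. Let $V_S$ consist of the functions of $x_{C_S}$ which are orthogonal to all functions of $x_{C_T}$ for all $T\subsetneq S$. By induction, every function of $x_{C_S}$ lies in $\sum_{T\subseteq S}V_T$. Thus $f=\sum_Sh_S$ with $h_S\in V_S$. A function of degree $d$ is a sum of functions of at most $d$ coordinates, so in that case we can take $h_S=0$ for $|S|>d$.

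If $S\not\subseteq T$ then $E_{C_{S\cap T}}h_S=0$, and so $\|E_{C_T}h_S\|\le\gamma k\|h_S\|$ by Lemma~\ref{lem:commute}. It follows that $|\langle h_S,h_T\rangle|\le\gamma k\|h_S\|\|h_T\|$ for all $S\neq T$, and hence $\sum_S\|h_S\|^2\le2$. Therefore $\|E_{C_T}f-\sum_{S\subseteq T}h_S\|=O_r(\gamma k)$. M\"obius inversion gives $\|\hat f_S-h_S\|=O_r(\gamma k)$, which proves both claims.
\end{proof}

\section{On extendability}\label{sec:extension}

In this section we fix a sequence of complexes $X_t$, where $X_t$ is $(1/t)$-good, and a non-principal ultrafilter on the positive integers. Limits are taken along the ultrafilter, so every bounded sequence of numbers has a limit, and every uniformly bounded sequence of random vectors has a limit law. We usually omit the index $t$.

Fix integers $m\le n$ and let $b=\lfloor k/m\rfloor$. We index coordinates by $[n]\times[b]$, and call $\{i\}\times[b]$ the $i$th \emph{block}. The coordinates need not have a joint distribution. However, any $j\le k$ of them do, namely that of $(x_1,\ldots,x_j)$, and by exchangeability these distributions are consistent.

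Let $f=(f_t)$ be a sequence of functions $f_t\colon X_t(k_t)\to\RR^q$. For $S\subseteq[n]$ with $|S|\le m$, let $F_S$ be the expectation of $f$ over a random top face containing the vertices in the blocks of $S$, and let
\[ \hat f_S=\sum_{T\subseteq S}(-1)^{|S\setminus T|}F_T. \]

\begin{theorem}\label{thm:extension}
Suppose that $|f_t|\le K$ for all $t$, and that $8D\le m$. There is a random array $(Y_S)$, indexed by the sets $S\subseteq[n]$ with $|S|\le D$ and with entries in $[-2^DK,2^DK]^q$, such that:
\begin{enumerate}[(a)]
\item For every injection $w\colon[m]\to[n]$, the law of $(Y_{w(S)})_{S\subseteq[m],\,|S|\le D}$ is the limit law of $(\hat f_S)_{S\subseteq[m],\,|S|\le D}$.
\item If $W,W'\subseteq[n]$ are disjoint sets of size $m$, then $(Y_S)_{S\subseteq W}$ and $(Y_S)_{S\subseteq W'}$ are independent.
\end{enumerate}
\end{theorem}

The proof occupies the rest of the section.

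\subsection{The Hilbert space}\label{sec:hilbert}

Let $s\ge1$ be an integer, which will eventually tend to infinity. Split each block into $s$ \emph{pieces} whose sizes differ by at most one. A set of pieces is \emph{admissible} if it covers at most $k$ coordinates for all large $t$. Every set of at most $3ms/4$ pieces is admissible, and so is every union of $m$ blocks.

For admissible $U$, let $\cA_U$ be the algebra of uniformly bounded sequences $\phi=(\phi_t)$, where $\phi_t$ is a real function of the coordinates in $U$. Let $\|\phi\|_\infty=\sup_t\|\phi_t\|_\infty$. Let $L_U$ be the Hilbert space obtained from $\cA_U$ with the inner product $\lim_t\EE[\phi_t\psi_t]$, by dividing out null vectors and completing. Note that $L_\emptyset=\RR$.

If $U'\subseteq U$ then $L_{U'}$ is a subspace of $L_U$, and termwise conditional expectation extends to the orthogonal projection $E_{U'}$ onto it. By Lemma~\ref{lem:commute}, these projections satisfy $E_{U'}E_{U''}=E_{U'\cap U''}$ exactly. Define
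\[ H_Z=\{h\in L_Z : h\perp L_{Z\setminus\{a\}}\text{ for all }a\in Z\}. \]
For $Z\subseteq U$, this space is the range of the projection $\prod_{a\in Z}(1-E_{U\setminus\{a\}})\prod_{a\in U\setminus Z}E_{U\setminus\{a\}}$ on $L_U$. Hence we have the orthogonal decomposition
\begin{equation}\label{eq:es}
 L_U=\bigoplus_{Z\subseteq U}H_Z.
\end{equation}
If $U$ is a union of blocks then $L_U$ does not depend on $s$. For $s=1$, the components of $F_{[m]}$ in~\eqref{eq:es} are the functions $\hat f_S$. In particular, these are orthogonal in the limit.

Let $r=ms/4$, and form the abstract orthogonal direct sum
\[ \cH=\bigoplus_{|Z|\le2r}H_Z, \]
where $Z$ ranges over sets of pieces from all $n$ blocks. The constant function $1\in H_\emptyset$ is a unit vector in $\cH$. For a piece $a$, let $N_a$ be the projection onto the summands with $a\in Z$. Let $\tail(v)$ be the norm of the projection of $v$ onto the summands with $|Z|>r$. There are $ns$ pieces, so
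\begin{equation}\label{eq:markov}
 \tail(v)^2\le\frac1r\sum_a\|N_av\|^2\le\frac{4n}{m}\max_a\|N_av\|^2.
\end{equation}
The constant $4n/m$ does not depend on $s$.

\subsection{Multiplication operators}

Let $\phi\in\cA_U$, where $|U|\le r/2$. If $h\in H_Z$ and $|Z|\le2r$ then $U\cup Z$ is admissible, so the product $\phi h\in L_{U\cup Z}$ is defined. Let $M_\phi h\in\cH$ be the result of decomposing $\phi h$ according to~\eqref{eq:es} and discarding the components indexed by more than $2r$ pieces. This is linear in $\phi$, and does not depend on the choice of $U$.

\begin{lemma}\label{lem:operators}
Let $\phi\in\cA_U$ and $\psi\in\cA_{U'}$, where $|U|,|U'|\le r/2$.
\begin{enumerate}[(i)]
\item $M_\phi$ is a self-adjoint operator on $\cH$ with $\|M_\phi\|\le\|\phi\|_\infty$ and $M_\phi1=\phi$.
\item $M_\phi$ commutes with $N_a$ for every $a\notin U$.
\item $\|M_\phi M_\psi v-M_\psi M_\phi v\|\le2\|\phi\|_\infty\|\psi\|_\infty\tail(v)$ for every $v\in\cH$.
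\end{enumerate}
\end{lemma}
\begin{proof}
Let $Z$ be a set of at most $2r$ pieces which is disjoint from $U$. On $L_{U\cup Z}$, multiplication by $\phi$ is self-adjoint, has norm at most $\|\phi\|_\infty$, and commutes with $E_{(U\cup Z)\setminus\{a\}}$ for all $a\in Z$. It therefore preserves the subspace $\bigoplus_{Z'\subseteq U}H_{Z\cup Z'}$. The space $\cH$ is the orthogonal sum, over all such $Z$, of the spaces
\[ \bigoplus_{Z'\subseteq U,\ |Z\cup Z'|\le2r}H_{Z\cup Z'}, \]
and $M_\phi$ acts on each of them as a compression of multiplication by $\phi$. This proves (i) and (ii).

For (iii), let $h\in H_Z$, where now $Z$ is any set of at most $r$ pieces. Then $|Z\cup U\cup U'|\le2r$, so nothing is discarded, and $M_\phi M_\psi h=\phi\psi h=M_\psi M_\phi h$. The commutator thus vanishes on these summands, and its norm is at most $2\|\phi\|_\infty\|\psi\|_\infty$.
\end{proof}

A \emph{letter} is one of the $q$ coordinates of one of the functions $\hat f_S/(2^DK)$, where $S\subseteq[n]$ and $|S|\le D$. A letter is bounded by $1$ and depends on at most $Ds\le r/2$ pieces. For the rest of this section, constants in $O(\cdot)$ may depend on everything except $s$ and the choice of a piece.

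Every piece has a small influence on every letter. Indeed, if $|T|\le D$ then $F_T$ depends on at most $k/2$ coordinates. By Lemma~\ref{lem:increment}, forgetting one piece changes a coordinate of $F_T$ by at most
\[ \lceil b/s\rceil\,(2/k+\gamma)K^2\longrightarrow\frac{2K^2}{ms}\qquad(t\to\infty) \]
in squared norm. So a letter $\phi\in\cA_U$ is within $O(s^{-1/2})$ of $L_{U\setminus\{a\}}$, for every piece $a$. Taking $\phi'=E_{U\setminus\{a\}}\phi$, we get a decomposition
\begin{equation}\label{eq:split}
 \phi=\phi'+\theta,\qquad\phi'\in\cA_{U\setminus\{a\}},\quad\|\phi'\|_\infty\le1,\quad\|\theta\|_\infty\le2,\quad\|\theta\|=O(s^{-1/2}).
\end{equation}

The following lemma is the heart of the argument. It shows that products of letters stay away from the truncation, even when together they involve many more than $k$ coordinates.

\begin{lemma}\label{lem:tail}
Let $\phi_1,\phi_2,\ldots$ be letters, and define $v_0=1$ and $v_j=M_{\phi_j}v_{j-1}$. For every fixed $j$,
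\[ \max_a\|N_av_j\|=O(s^{-1/2})\qquad\text{and}\qquad\tail(v_j)=O(s^{-1/2}). \]
\end{lemma}
\begin{proof}
The first bound implies the second by~\eqref{eq:markov}. We use induction on $j$, the case $j=0$ being trivial. Fix a piece $a$, and write $\phi_j=\phi'+\theta$ as in~\eqref{eq:split}. Since $M_{\phi'}$ is a contraction which commutes with $N_a$,
\[ \|N_av_j\|\le\|N_av_{j-1}\|+\|M_\theta v_{j-1}\|. \]
To bound the last term we move $M_\theta$ to the right. For $1\le i\le j-1$, Lemma~\ref{lem:operators}(iii) gives
\[ \|M_\theta v_i\|=\|M_\theta M_{\phi_i}v_{i-1}\|\le\|M_\theta v_{i-1}\|+4\tail(v_{i-1}). \]
Since $M_\theta v_0=\theta$, we obtain $\|M_\theta v_{j-1}\|\le\|\theta\|+4\sum_{i<j}\tail(v_i)$. This is $O(s^{-1/2})$ by~\eqref{eq:split} and the induction hypothesis.
\end{proof}

\subsection{The spectral measure}

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
Introduce a variable $y_\phi$ for each of the finitely many letters. Define a linear functional $\Lambda$ on real polynomials in these variables by
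\[ \Lambda(y_{\phi_j}\cdots y_{\phi_1})=\lim_s\,\langle1,M_{\phi_j}\cdots M_{\phi_1}1\rangle, \]
where the limit is again along the ultrafilter. By Lemmas~\ref{lem:operators} and~\ref{lem:tail}, exchanging two adjacent operators changes the inner product by $O(s^{-1/2})$. Hence $\Lambda$ is well defined on commutative monomials.

Given a polynomial $P$, order each of its monomials arbitrarily and let $P(M)$ be the resulting operator. The $M_\phi$ are self-adjoint contractions, so
\[ \Lambda(P^2)=\lim_s\|P(M)1\|^2\ge0,\qquad\Lambda(y_\phi^2P^2)=\lim_s\|M_\phi P(M)1\|^2\le\Lambda(P^2). \]
Thus the variables act as commuting self-adjoint contractions on the Hilbert space defined by the form $\Lambda(PQ)$. By the spectral theorem, $\Lambda$ is integration against a probability measure under which every $y_\phi$ lies in $[-1,1]$. Scaling by $2^DK$ gives the array $(Y_S)$. Since all variables are bounded, it suffices to verify (a) and (b) for moments.

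Let $W$ be a set of $m$ blocks, and let $\cH_W\subseteq\cH$ be the sum of the summands $H_Z$ whose pieces all lie in $W$. This is also a subspace of $L_W$. Let $\phi$ be a letter supported in $W$. Then $M_\phi$ preserves $\cH_W$. For $v\in\cH_W$, only the summands of $v$ with $|Z|>r$ contribute to the discarded part of $\phi v$, and so $\|\phi v-M_\phi v\|\le\tail(v)$. By Lemma~\ref{lem:tail} and induction,
\[ \|M_{\phi_j}\cdots M_{\phi_1}1-\phi_j\cdots\phi_1\|_{L_W}=O(s^{-1/2}) \]
for all letters supported in $W$. Hence $\Lambda(y_{\phi_j}\cdots y_{\phi_1})=\lim_t\EE[\phi_j\cdots\phi_1]$. Since the blocks are exchangeable, this proves (a).

For (b), let $P$ and $Q$ be monomials in letters supported in $W$ and $W'$, respectively. Then $P(M)1\in\cH_W$ and $Q(M)1\in\cH_{W'}$. The only summand that these spaces share is $H_\emptyset=\RR$. Therefore
\[ \Lambda(PQ)=\lim_s\langle P(M)1,Q(M)1\rangle=\lim_s\langle P(M)1,1\rangle\langle1,Q(M)1\rangle=\Lambda(P)\Lambda(Q).\qedhere \]
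\end{proof}

\section{Invariance principle}\label{sec:invariance}

\subsection{Main argument}

We keep the notation of Section~\ref{sec:extension}, and assume that $\ell\mid m$. Split $[m]$ into equal intervals $J_1,\ldots,J_\ell$, and let $J_I=\bigcup_{i\in I}J_i$. Since $(m/\ell)b\le\lfloor k/\ell\rfloor$, we can identify the blocks in $J_i$ with disjoint subsets of $A_i$. Fewer than $m$ coordinates of $[k]$ are left over. If $\|f_t\|$ is bounded, Lemma~\ref{lem:increment} therefore gives
\begin{equation}\label{eq:leftover}
 \|f_I-F_{J_I}\|\longrightarrow0\qquad\text{for every }I\subsetneq[\ell].
\end{equation}

We first turn the array into a function on a slice.

\begin{lemma}\label{lem:sample}
In the setting of Theorem~\ref{thm:extension}, let $c_0,\ldots,c_D\in[0,1]$, let
\[ p_I=\sum_{S\subseteq J_I,\ |S|\le D}c_{|S|}\hat f_S, \]
and let $\pi$ be the limit law of $(p_I)_{I\subseteq[\ell]}$. If $n$ is large enough in terms of $m,q,K$ and $\delta>0$, then there is a function $G\colon\binom{[n]}{m}\to\RR^q$ of degree $D$ with $\dist(\Prof_\ell(G),\pi)\le\delta$.
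\end{lemma}
\begin{proof}
Let $G(W)=\sum_{S\subseteq W,\,|S|\le D}c_{|S|}Y_S$. We show that the expected distance tends to $0$ as $n\to\infty$, at a rate depending only on $m,q,K$. View a random ordered face of the slice as a random injection $w\colon[m]\to[n]$. With $U=w(J_I)$,
\[ G_I=\sum_{S\subseteq U}c_{|S|}Y_S+\sum_{S\not\subseteq U}\alpha_Sc_{|S|}Y_S,\qquad\alpha_S=\Pr_W[S\subseteq W\mid U\subseteq W]\le(m/n)^{|S\setminus U|}. \]
By Theorem~\ref{thm:extension}(a), distinct entries $Y_S$ are orthogonal. There are at most $2^mn^j$ sets with $|S\setminus U|=j$, so the second sum has second moment $O(\sum_{j=1}^Dn^j\cdot n^{-2j})=O(1/n)$.

Let $G'(w)$ be the vector of the first sums, over all $I$. For each fixed $w$ it has law $\pi$. The vectors $G'(w)$ and $G'(w')$ are independent when $w$ and $w'$ have disjoint images, which holds for all but an $m^2/n$ fraction of pairs. So for each $1$-Lipschitz $\psi$, the average of $\psi(G'(w))$ over $w$ has mean $\int\psi\,d\pi$ and variance $O(1/n)$. All vectors lie in a fixed ball, and the $1$-Lipschitz functions on this ball which vanish at $0$ form a compact set in the uniform norm. Passing to a finite net of test functions completes the proof.
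\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Let $D=d$. Choose a multiple $m\ge8d$ of $\ell$ with $2^\ell\sqrt{d/m}\le\epsilon/4$, then $K$ with $2^{\ell+m+d}/K\le\epsilon/4$, and then $n\ge m^2/\epsilon$ large enough for Lemma~\ref{lem:sample} with $\delta=\epsilon/4$. Suppose that no $\eta$ works. Then there are $(1/t)$-good complexes $X_t$ and functions $f_t$ of degree $d$ and norm at most $1$ which have no twin of degree $d$ on $\binom{[n]}{m}$.

Apply Lemma~\ref{lem:es} to the $m$ blocks $C_1,\ldots,C_m$ together with the set $C_0$ of leftover coordinates. It gives $\|\hat f_S\|\to0$ for $|S|>d$, and
\[ \sum_{i=1}^m\|f-E_{[k]\setminus C_i}f\|^2=\sum_{i=1}^m\sum_{S\ni i}\|\hat f_S\|^2+o(1)\le d+o(1). \]
Since $f$ is symmetric, $\|f-E_{[k]\setminus C}f\|$ is a non-decreasing function of $|C|$. For large $t$ we have $|C_0|\le b$, and so $\|f-F_{[m]}\|^2\le d/m+o(1)$. Together with~\eqref{eq:leftover}, this shows that for every $I\subseteq[\ell]$,
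\[ \Bigl\|f_I-\sum_{S\subseteq J_I,\ |S|\le d}\hat f_S\Bigr\|\le\sqrt{d/m}+o(1). \]

Let $f'$ be the truncation of $f$ to $[-K,K]$. Then $\EE|f-f'|\le1/K$, and hence $\EE|\hat f_S-\hat f'_S|\le2^d/K$ for $|S|\le d$. Apply Lemma~\ref{lem:sample} to $f'$, with all $c_j=1$. The resulting $p_I$ satisfy $\sum_I\EE|f_I-p_I|\le\epsilon/2+o(1)$. Hence $\lim_t\dist(\Prof_\ell(f_t),\Prof_\ell(G))\le3\epsilon/4$, and $G$ is a twin of some $f_t$. This is a contradiction.
\end{proof}

For a general function we separate the part which survives noise, and replace the rest by independent randomness.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In this proof, constants in $O(\cdot)$ depend only on $\ell$ and $q$. Let $\delta>0$ be small in terms of $\epsilon,\ell,q$. Choose $D\ge1/\delta$ with $(1-\delta)^D\le\delta$, then a multiple $m\ge8D$ of $\ell$, and then $n\ge m^2/\epsilon$ large enough in terms of $m,q,\delta$. Suppose that no $\eta$ works, and take a sequence of counterexamples $f_t$ on $(1/t)$-good complexes. All norms and laws involving $f$ refer to the limit.

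Let $z=(F_{J_I})_{I\subsetneq[\ell]}$. By~\eqref{eq:leftover}, the limit of $\Prof_\ell(f_t)$ is the law of $(z,f)$. Define
\[ p=\sum_{S\subseteq[m]}(1-\delta)^{|S|}\hat f_S. \]
This is the average of $F_T$ over a random set $T\subseteq[m]$ containing each element with probability $1-\delta$. Hence $p$ takes values in the simplex $\Delta$ spanned by $e_1,\ldots,e_q$. Let $\lambda$ be the law of $(z,p)$.

Write $w_j=\sum_{S\subseteq[m],\,|S|=j}\|\hat f_S\|^2$, so that $\sum_jw_j\le1$. The norm of $\hat f_S$ depends only on $|S|$, and so
\begin{equation}\label{eq:decay}
 \sum_{S\subseteq J_I,\ |S|=j}\|\hat f_S\|^2\le(1-1/\ell)^jw_j\qquad\text{for }I\subsetneq[\ell].
\end{equation}

\emph{Step 1: realizing $\lambda$ on the slice.} Apply Lemma~\ref{lem:sample} with $K=1$ and $c_j=(1-\delta)^j$. We have $\|p-p_{[\ell]}\|\le(1-\delta)^D\le\delta$. Note that $1-c_j\le\delta j$, and that $1\le\delta j$ for $j>D$. So for $I\subsetneq[\ell]$, \eqref{eq:decay} gives
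\[ \|F_{J_I}-p_I\|^2\le\sum_j(\delta j)^2(1-1/\ell)^jw_j=O(\delta^2). \]
Hence $\dist(\Prof_\ell(G),\lambda)=O(\delta)$. In particular, the average distance from $G(W)$ to $\Delta$ is $O(\delta)$. Let $P(W)$ be the point of $\Delta$ nearest to $G(W)$. Conditional expectations contract the $L^1$ norm, so $\dist(\Prof_\ell(P),\lambda)=O(\delta)$ as well.

\emph{Step 2: rounding.} Given the law $\nu$ of a pair $(z',p')$ with $p'\in\Delta$, let $\round(\nu)$ be the law of $(z',e_a)$, where $a$ is sampled from $p'$. If $\psi$ is $1$-Lipschitz then $\sum_ap'_a\psi(z',e_a)$ is an $O(1)$-Lipschitz function of $(z',p')$. Hence $\round$ increases distances by a factor of at most $O(1)$.

Sample $g(W)\in[q]$ from $P(W)$, independently for all $W$. For $I\subsetneq[\ell]$, the difference $g_I-P_I$ is an average of more than $n-m$ independent, bounded, centered vectors, so it tends to $0$ in $L^2$ as $n\to\infty$. For each $1$-Lipschitz $\psi$, the average of $\psi((P_I)_{I\subsetneq[\ell]},g)$ over the ordered faces of the slice is an average of $\binom nm$ independent terms of bounded range. Its expectation is the integral of $\psi$ against $\round(\Prof_\ell(P))$. Using a finite net of test functions as before, we find $g$ with
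\[ \dist(\Prof_\ell(g),\round(\lambda))=O(\delta). \]

\emph{Step 3: comparing $\round(\lambda)$ with the law of $(z,f)$.} Let $\psi$ be $1$-Lipschitz. The difference between its integrals against these two laws is
\[ \sum_{a=1}^q\bigl\langle(F_{[m]}-p)_a,\ \psi(z,e_a)\bigr\rangle, \]
because $z$ is a function of the $m$ blocks. Fix $a$, and let $u=\psi(z,e_a)$ have components $u_S$ in~\eqref{eq:es} with $s=1$. Since $(1-(1-\delta)^j)^2\le\delta j$, the Cauchy--Schwarz inequality bounds the square of the $a$th term by
\[ \delta\sum_S|S|\,\|u_S\|^2=\delta\sum_{i=1}^m\|u-E_{[m]\setminus\{i\}}u\|^2\le\delta\sum_{i=1}^m\|z-E_{[m]\setminus\{i\}}z\|^2. \]
The inequality holds because $\psi(E_{[m]\setminus\{i\}}z,e_a)$ does not depend on block $i$ and $\psi$ is $1$-Lipschitz. By~\eqref{eq:decay}, the right-hand side is at most $\delta2^\ell\sum_jj(1-1/\ell)^jw_j=O(\delta)$.

Combining the steps, $\lim_t\dist(\Prof_\ell(f_t),\Prof_\ell(g))=O(\sqrt\delta)<\epsilon$. So $g$ is a twin of some $f_t$, a contradiction.
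\end{proof}

\subsection{Corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:product}]
Let $g$ be an $(\epsilon',\ell)$-twin of $f$, and let $\Omega=[n]^{m/\ell}$ with the uniform measure. A point of $\Omega^\ell$ is a list of $m$ elements of $[n]$. Define $h$ to agree with $g$ on lists without repetitions, and to be constant on all other lists. A repetition has probability at most $m^2/n\le\epsilon'$, even conditioned on any partial list without repetitions. Hence $\dist(\Prof_\ell(g),\Prof_\ell(h))=O_\ell(\epsilon')$, and it remains to choose $\epsilon'$ small.
\end{proof}

On a product space $\Omega^\ell$ we use the usual notation. The noise operator $T_\rho$ averages $h_I$ over a set $I$ containing each index with probability $\rho$, and $\Stab_\rho[h]=\langle h,T_\rho h\rangle$. We let $\partial_ih=h-h_{[\ell]\setminus\{i\}}$ and $\Inf_i[h]=\|\partial_ih\|^2$. The parts $h^{\le d}$ and $h^{>d}$ refer to the Efron--Stein decomposition.

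The next lemma transfers smoothness. It uses the following inequality of Burkholder~\cite[Theorem 21.1]{Burkholder}, valid for every martingale difference sequence $(\xi_j)$:
\begin{equation}\label{eq:burkholder}
 \EE\Bigl[\Bigl(\sum_j\xi_j\Bigr)^4\Bigr]=O\Bigl(\EE\Bigl[\Bigl(\sum_j\EE[\xi_j^2\mid\text{past}]\Bigr)^2\Bigr]+\EE\bigl[\max_j\xi_j^4\bigr]\Bigr).
\end{equation}

\begin{lemma}\label{lem:smooth}
For all $\delta,\beta\in(0,1)$ and all large enough $\ell$ there exist $\tau,\eta>0$ such that the following holds. For every $\tau$-smooth $f\colon X(k)\to\{0,1\}$ on an $\eta$-good complex there is $h\colon\Omega^\ell\to\{0,1\}$ with
\[ \dist(\Prof_\ell(f),\Prof_\ell(h))\le\beta\,16^{-\ell}\qquad\text{and}\qquad\sum_{i=1}^\ell\EE\bigl[(\partial_iT_{1-\delta}h)^4\bigr]\le\beta. \]
\end{lemma}
\begin{proof}
Take $h$ from Corollary~\ref{cor:product}, with an error $\epsilon'\le\beta16^{-\ell}$. Let $I\subseteq[\ell]\setminus\{i\}$ contain each index with probability $1-\delta$. Then $\partial_iT_{1-\delta}h=(1-\delta)\,\EE_I[h_{I\cup\{i\}}-h_I]$, and so
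\[ \EE\bigl[(\partial_iT_{1-\delta}h)^4\bigr]\le\EE_I\,\EE\bigl[(f_{I\cup\{i\}}-f_I)^4\bigr]+O(\epsilon'). \]
Except with probability $e^{-\Omega(\delta\ell)}$, we have $|I|+1\le(1-\delta/2)\ell$. In that case, if $k$ is large then $f_{I\cup\{i\}}-f_I$ is distributed as $E_{[j']}f-E_{[j]}f$ for some $j'\le(1-\delta/4)k$ with $j'-j\le2k/\ell$. By Lemma~\ref{lem:increment}, each of these $j'-j$ martingale steps has conditional variance at most $4/(\delta k)+\gamma\le5/(\delta k)$. If $\tau\le\delta/4$ then the fourth power of the largest step has expectation at most $\tau^4+\tau$. So~\eqref{eq:burkholder} gives
\[ \sum_i\EE\bigl[(\partial_iT_{1-\delta}h)^4\bigr]=O\Bigl(\frac1{\delta^2\ell}+\ell e^{-\Omega(\delta\ell)}+\ell\tau+\ell\epsilon'\Bigr). \]
This is at most $\beta$ if $\ell$ is large and $\tau,\epsilon'$ are small.
\end{proof}

We have no control over the size of $\Omega$ relative to the influences, so we reduce the alphabet by sampling. For each coordinate draw $L$ independent points of $\Omega$. Let $u^{(L)}\colon[L]^\ell\to\RR$ be the restriction of $u\colon\Omega^\ell\to\RR$ to the resulting random grid.

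\begin{lemma}\label{lem:grid}
For $\rho\in[0,1]$ we have $\EE\,\Stab_\rho[u^{(L)}]=\Stab_{\rho+(1-\rho)/L}[u]$. Also, $\EE\bigl[\Inf_i[u^{(L)}]^2\bigr]\le4\,\EE[(\partial_iu)^4]$.
\end{lemma}
\begin{proof}
Resampling a coordinate of the grid returns the same sample with probability $1/L$, and an independent point of $\Omega$ otherwise. This gives the first claim. For the second, write $\Inf_i[u^{(L)}]$ as half the mean squared change under resampling coordinate $i$. By Jensen's inequality, its square has expectation at most $\frac14\EE[(u(\omega)-u(\omega'))^4]$, where $\omega'$ is $\omega$ with coordinate $i$ resampled. This is at most $4\,\EE[(\partial_iu)^4]$.
\end{proof}

\section{Majority is stablest}\label{sec:majority}

\begin{proposition}[{\cite[Theorem 4.4]{MOO}}]\label{pro:moo}
For all $L$, $\rho\in(0,1)$ and $\epsilon>0$ there is $\tau_0>0$ such that every $u\colon[L]^\ell\to[0,1]$ with $\max_i\Inf_i[u]\le\tau_0$ satisfies $\Stab_\rho[u]\le\Gamma_\rho(\EE[u])+\epsilon$.
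\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:majority}]
The function $\Gamma_\rho(\mu)$ is jointly continuous, and is $2$-Lipschitz in $\mu$. Choose $\delta>0$ so that $\rho'=(\rho+\delta)/(1-\delta)^2$ satisfies $\rho'<1$ and $\Gamma_{\rho'}\le\Gamma_\rho+\epsilon$. Let $L\ge\epsilon^{-2}$, and let $\tau_0<1$ be given by Proposition~\ref{pro:moo} for $L,\rho',\epsilon$. Apply Lemma~\ref{lem:smooth} with $\beta=\epsilon\tau_0^2$ and a large $\ell$, and let $u=T_{1-\delta}h$.

The quantity $\|E_Af\|^2$ is a non-decreasing function of $|A|$. Let $A\subseteq[k]$ be random of density $\rho$, and let $I\subseteq[\ell]$ be random of density $\rho+\delta$. If $\ell$ and $k/\ell$ are large then $|A|\le|A_I|$ with probability at least $1-\epsilon$. Therefore
\[ \Stab_\rho[f]\le\Stab_{\rho+\delta}[h]+O(\epsilon)=\Stab_{\rho'}[u]+O(\epsilon)\le\EE\,\Stab_{\rho'}[u^{(L)}]+O(\epsilon), \]
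using Lemma~\ref{lem:grid} in the last step. By the same lemma and Markov's inequality, all influences of $u^{(L)}$ are at most $\tau_0$, except with probability $4\beta/\tau_0^2=4\epsilon$. The mean of $u^{(L)}$ has expectation $\EE[h]=\EE[f]\pm\epsilon$ and variance $\Stab_{1/L}[u]-\EE[u]^2\le1/L$. Proposition~\ref{pro:moo} now gives $\Stab_\rho[f]\le\Gamma_\rho(\EE[f])+O(\epsilon)$, and we rescale $\epsilon$.
\end{proof}

\section{Bourgain's theorem}\label{sec:bourgain}

We use Bourgain's theorem~\cite{Bourgain} in the sharp form due to Kindler, Kirshner and O'Donnell.

\begin{proposition}[\cite{KKO}]\label{pro:kko}
There is an absolute constant $c_0>0$ such that for all $d\ge1$ and $v>0$ there is $\tau_0>0$ with the following property. If $H\colon\{0,1\}^\ell\to\{0,1\}$ has $\VV[H]\ge v$ and $\max_i\Inf_i[H^{\le d}]\le\tau_0$, then $\|H^{>d}\|^2\ge c_0\VV[H]/\sqrt d$.
\end{proposition}

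\begin{proof}[Proof of Theorem~\ref{thm:bourgain}]
Let $\tau_0$ be given by Proposition~\ref{pro:kko} for $d$ and $v/8$. Let $\delta,\beta$ be small in terms of $d,v,\tau_0$. Take $\ell$ and $h$ from Lemma~\ref{lem:smooth}, and let $u=T_{1-\delta}h$.

We may assume that $p$ is the orthogonal projection of $f$ onto the functions of degree $d$, so that $\|p\|,\|f-p\|\le1$. Apply Lemma~\ref{lem:es} to the partition $A_1,\ldots,A_\ell$, and let $Qf=\sum_{|S|>d}\hat f_S$. The lemma gives $\|Qp\|=O_\ell(\eta)$ and $\|Q(f-p)\|^2\le\|f-p\|^2+O_\ell(\eta)$. Moreover, $Qf$ is a signed sum of at most $3^\ell$ entries $f_I$, and the same sum for $h$ equals $h^{>d}$. Hence, for small $\eta$,
\begin{equation}\label{eq:tails}
 \|f-p\|^2\ge\|h^{>d}\|^2-O(\beta).
\end{equation}

Consider the random Boolean function $H=h^{(2)}$. The restriction of $h^{\le d}$ to the grid has degree at most $d$, so $\EE\|H^{>d}\|^2\le\|h^{>d}\|^2$. By Lemma~\ref{lem:grid},
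\[ \EE\,\VV[H]=\|h\|^2-\Stab_{1/2}[h]\ge\VV[h]/2. \]
To bound the low-degree influences, write $H=u^{(2)}+(h-u)^{(2)}$. Lemma~\ref{lem:grid} gives $\EE\sum_i\Inf_i[u^{(2)}]^2\le4\beta$, and also
\[ \EE\bigl\|\bigl((h-u)^{(2)}\bigr)^{\le d}\bigr\|^2\le2^d\,\EE\,\Stab_{1/2}[(h-u)^{(2)}]=2^d\,\Stab_{3/4}[h-u]\le2^d\max_j(3/4)^j(\delta j)^2=O(2^d\delta^2). \]
So if $\delta$ and $\beta$ are small then $\max_i\Inf_i[H^{\le d}]\le\tau_0$ with probability at least $1-v/8$. We apply Proposition~\ref{pro:kko} whenever this event holds and $\VV[H]\ge v/8$, and obtain
\[ \|h^{>d}\|^2\ge\frac{c_0}{\sqrt d}\Bigl(\frac{\VV[h]}2-\frac v8-\frac v8\Bigr)\ge\frac{c_0}{\sqrt d}\Bigl(\frac{\VV[f]}4-O(\beta)\Bigr). \]
Together with~\eqref{eq:tails}, this proves the theorem with $c=c_0/5$.
\end{proof}

\section{Necessity of the hypotheses}\label{sec:necessity}

The first example shows that $\gamma k$ must tend to $0$ with $\epsilon$. It is the slice of constant density studied in~\cite{FKMW}.

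\begin{proposition}
For every $\alpha\in(0,1)$ there is $\epsilon>0$ such that the following holds. If $N,k$ are even and tend to infinity with $k/N\to\alpha$, so that $\gamma k\to\alpha/(1-\alpha)$, then eventually $\binom{[N]}{k}$ carries a function of degree $1$ and norm $1$ with no $(\epsilon,2)$-twin.
\end{proposition}
\begin{proof}
Let $f$ be the normalization of $|\sigma\cap[N/2]|-k/2$. The entries $f_{\{1\}}$ and $f_{\{2\}}$ are proportional to the corresponding centered counts in the two halves of the face. By the central limit theorem for sampling without replacement, they converge to a pair of non-constant jointly Gaussian variables with correlation $-\alpha/(2-\alpha)\neq0$. For a twin $g$, the entries $g_{\{1\}}$ and $g_{\{2\}}$ are functions of two disjoint random subsets of $[n]$ of size $m/2$. Their joint law is within $m^2/n\le\epsilon$ of a product law in total variation. For small $\epsilon$ this is impossible.
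\end{proof}

The second example shows that the rank has to be large, however good the expansion is.

\begin{proposition}
There is $\epsilon>0$ such that for every $\gamma>0$ there are a $\gamma$-expander $X$ of rank $3$ and a function $f\colon X(3)\to[3]$ with no $(\epsilon,3)$-twin $g\colon\binom{[n]}{m}\to[3]$.
\end{proposition}
\begin{proof}
Color the pairs in $[N]$ independently and uniformly by $\mathbb Z_3$. Let $X$ be the uniform distribution on the triangles whose colors sum to $1$. The link of each vertex is distributed as $G(N-1,1/3)$, and with high probability every pair lies in $(1+o(1))N/3$ top faces. So with high probability $X$ is an $o(1)$-expander as $N\to\infty$.

The colors of a top face are $a,a,a+1$ for a unique $a\in\mathbb Z_3$. Let $f=e_a$. With high probability, for every pair of color $c$, the conditional distribution of $f$ given that pair is $z_c+o(1)$, where $z_c=\frac23e_c+\frac13e_{c-1}$. No top face is monochromatic. So each of $f_{\{1,2\}},f_{\{1,3\}},f_{\{2,3\}}$ is close to one of $z_0,z_1,z_2$, and they are never all close to the same one.

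As in the proof of Corollary~\ref{cor:product}, a twin yields a symmetric function $h$ on some $\Omega^3$ whose profile is within $O(\epsilon)$ of that of $f$. Color a pair $(\omega_1,\omega_2)$ by the point $z_c$ nearest to $\EE[h\mid\omega_1,\omega_2]$. Three independent points then span a monochromatic triangle with probability $O(\epsilon)$. However, every $3$-coloring of the pairs of $17$ points contains a monochromatic triangle~\cite{GG}. So this probability is at least $1/\binom{17}{3}$, a contradiction for small $\epsilon$.
\end{proof}

\section{Open problems}\label{sec:open}

\begin{enumerate}
\item Find the dependence of $\eta$ on $\epsilon$. Is it polynomial in Theorem~\ref{thm:degree} for fixed $d$ and $\ell$?
\item Our proof uses exchangeability. Do low-degree, low-influence functions on partite expanders (the $\varepsilon$-product spaces of~\cite{GLL}) have twins on product spaces?
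\item Prove a version with multiplicative errors, which would transfer sharp small-set inequalities.
\item Describe the profiles that occur when $\gamma k$ is a constant, for example on the bases of a matroid.
\end{enumerate}

\end{document}
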